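# A short proof of Brundan's theorem on the center of a degenerate cyclotomic Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan proved that, over any commutative ring, the center of a degenerate cyclotomic Hecke algebra consists of the symmetric polynomials in its commuting generators, and he gave a basis indexed by multipartitions. We give a short, self-contained proof that yields the same basis. Central elements are detected by one test monomial for each multipartition. A carrying rule for exponents shows that Brundan's symmetric polynomials pair unitriangularly with these test monomials.

## 1. Introduction

Let $R$ be a commutative ring, let $d\ge 1$, and let $f\in R[x]$ be monic of degree $l\ge1$. The degenerate affine Hecke algebra $A$ is $R[x_1,\dots,x_d]\otimes_R RS_d$ as an $R$-module. Both factors are subalgebras, and the transpositions $s_i=(i\ \ i{+}1)$ satisfy

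$$s_ix_{i+1}=x_is_i+1,\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).$$

The degenerate cyclotomic Hecke algebra is $H=A/Af(x_1)A$. Since $s_i$ commutes with $x_i+x_{i+1}$, with $x_ix_{i+1}$ and with the other $x_j$, symmetric polynomials in $x_1,\dots,x_d$ are central in $H$.

For $a\in\mathbb Z_{\ge0}^d$, write $x^a=x_1^{a_1}\cdots x_d^{a_d}$ and $|a|=\sum_i a_i$. For a partition $\mu$ with $\ell(\mu)\le d$ nonzero parts, let $m_\mu\in H$ be the sum of the $x^a$ over the distinct rearrangements $a$ of $(\mu_1,\dots,\mu_d)$. Put

$$\mathcal P=\Big\{\text{partitions }\mu\ :\ \sum_{t=1}^{\ell(\mu)}\big(\lfloor \mu_t/l\rfloor+1\big)\le d\Big\}.$$

This set is in bijection with the $l$-multipartitions of $d$, as recalled in §2.

**Theorem** (Brundan [B, Theorems 1 and 3.2]). *The center $Z(H)$ is a free $R$-module with basis $\{m_\mu:\mu\in\mathcal P\}$. In particular, it consists exactly of the symmetric polynomials in $x_1,\dots,x_d$.*

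This is the main theorem of [B]. The results there on blocks and on parabolic category $\mathcal O$ are deduced from it, and we do not repeat those deductions.

### Previous work

For $l=1$ we have $H\cong RS_d$, and the theorem goes back to Jucys [J] and Murphy [Mu]. Brundan's proof [B, §§2–3] has four stages:

1. He finds the multiplication rules for "colored cycles" in the associated graded algebra $\operatorname{gr}H$.
2. He determines the centralizer of the polynomial subalgebra of $\operatorname{gr}H$, and obtains a basis of class sums for $Z(\operatorname{gr}H)$.
3. He builds a second family from colored Jucys–Murphy elements, proves that it is central, and compares it triangularly with the class sums.
4. He computes the leading terms of the $m_\mu$ and compares them triangularly with the second family.

I know of no other proof of the full statement. Shan, Varagnolo and Vasserot [SVV] relate the center in characteristic zero to the cohomology of instanton moduli spaces. Hu and Shi [HS] compute the rank of the center of the non-degenerate algebra over a domain, and note that their method applies to $H$. That result does not give generation by symmetric polynomials. Hu, Mathas, Shi and Webster [HMSW] recently proved the non-degenerate analogue of the theorem using quiver varieties. For the degenerate algebra in positive characteristic, they take Brundan's dimension count as an input.

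### What is new

The contribution of this paper is the proof. We take a linear form $\tau:H\to R$ and monomials $b_\mu\in H$, for $\mu\in\mathcal P$, and show two things.

- A central element $z$ is determined by the scalars $\tau(zb_\mu)$ (Lemma 1).
- The matrix $\big(\tau(m_\nu b_\mu)\big)_{\nu,\mu\in\mathcal P}$ is unitriangular (Lemma 3).

The new step is the second. The entries needed for it can be computed on exponents alone: subtract $l$ from an exponent and carry the rest one place to the left (Lemma 2). None of the four stages above is needed. In particular, we compute no centralizer, construct no auxiliary basis of a center, and never expand $m_\nu$ in terms of permutations.

The only prerequisite is the standard PBW theorem for $H$, which [B] also uses. A proof over an arbitrary ring is in the appendix, so no step depends on a citation.

Several ideas are borrowed. The set $\mathcal P$ and the passage to leading terms in Lemma 1 are from [B]. Testing traces on class representatives is standard [GP, HS]. Mathas [Ma] and Francis and Graham [FG] paired monomial symmetric polynomials with such representatives, degree by degree, in the Iwahori–Hecke algebra of $S_d$. The form $\tau$ is that of Brundan and Kleshchev [BK], and the maps $\varepsilon_n$ of §3 are the usual Frobenius maps [K, Chapter 7]. The recursion (7) is an algebraic form of the curl and bubble-slide relations of [Kh, MS]. For related computations when $l=1$, see [F, MN].

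## 2. Test elements

Let $F_k\subseteq H$ be the span of all $x^aw$ with $|a|\le k$ and $w\in S_d$.

**PBW theorem** ([BK, Lemma 3.5]; see the appendix). *The graded algebra associated with this filtration is*

$$G=R[x_1,\dots,x_d]/(x_1^l,\dots,x_d^l)\rtimes S_d,\qquad wx_i=x_{w(i)}w.$$

*Hence the elements $x^aw$ with $0\le a_i<l$ and $w\in S_d$ form a basis of $H$, and those with $|a|\le k$ form a basis of $F_k$.*

Let $\tau:H\to R$ take the coefficient of the basis element $x_1^{l-1}\cdots x_d^{l-1}$, which has degree $N=d(l-1)$. Define $\bar\tau:G\to R$ in the same way.

Given $\mu\in\mathcal P$, write

$$\mu_t=q_tl+r_t,\qquad 0\le r_t<l,$$

and append zero parts, which have $q_t=r_t=0$, until $\sum_t(q_t+1)=d$. From now on $t$ runs over these zero parts too, although $\ell(\mu)$ still counts only the nonzero parts.

This identifies $\mathcal P$ with the multisets of pairs $(q+1,r)$, where $q\ge0$ and $0\le r<l$, whose first entries sum to $d$. Such a multiset is an $l$-multipartition of $d$: the pair $(q+1,r)$ records a part $q+1$ in component $r+1$.

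Cut $\{1,\dots,d\}$ into consecutive *segments*, the $t$-th having $q_t+1$ elements, and let $n_t$ be the first element of the $t$-th segment. Put $\sigma_n=1$ if $n$ is first in its segment, and $\sigma_n=s_{n-1}$ otherwise. Define

$$b_\mu=\Big(\prod_t x_{n_t}^{\,l-1-r_t}\Big)\,\sigma_d\sigma_{d-1}\cdots\sigma_1\in H,$$

and let $\bar b_\mu$ be the same monomial in $G$. The cycles of $\sigma_d\cdots\sigma_1$ are the segments.

**Lemma 1.** *If $0\ne z\in Z(H)$, then $\tau(zb_\mu)\ne0$ for some $\mu\in\mathcal P$.*

*Proof.* In $G$, the value $\bar\tau(x^aw\cdot x^{a'}w')$ is $1$ if $ww'=1$ and $a_{w(i)}+a'_i=l-1$ for all $i$, and is $0$ otherwise. This condition is symmetric in the two basis monomials, and each has exactly one partner. So $\bar\tau(gg')$ is a symmetric, nondegenerate bilinear form on $G$.

Let $z\in F_k\setminus F_{k-1}$, and let $\bar z\in G$ be its leading term. Then $\bar z$ is nonzero and central, so $\phi(g)=\bar\tau(\bar zg)$ is a nonzero linear form with $\phi(gg')=\phi(g'g)$. Choose a monomial $x^aw$ with $\phi(x^aw)\ne0$. Its degree is $N-k$. For every polynomial $p$ we have

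$$\phi(x_i\,pw)=\phi(pw\,x_i)=\phi(x_{w(i)}\,pw).$$

Without changing the value of $\phi$, we may therefore move all the variables in each cycle of $w$ onto one chosen index of that cycle. (Fixed points count as cycles.) The resulting monomial is nonzero, so its exponents are less than $l$.

Write the length of each cycle as $q+1$ and its exponent as $l-1-r$. The pairs $(q+1,r)$ define some $\mu\in\mathcal P$. Our monomial is conjugate to $\bar b_\mu$ by a permutation taking cycles to segments and chosen indices to first indices. Hence $\phi(\bar b_\mu)\ne0$. Since $b_\mu\in F_{N-k}$ and $\tau$ vanishes on $F_{N-1}$, we get $\tau(zb_\mu)=\bar\tau(\bar z\bar b_\mu)\ne0$. ∎

## 3. The carrying rule

We evaluate $\tau$ one variable at a time. Let $H_n\subseteq H$ be the subalgebra generated by $x_1,\dots,x_n$ and $S_n$, with $H_0=R$. By the PBW theorem in ranks $n$ and $d$, it has the basis $x_1^{a_1}\cdots x_n^{a_n}w$, where $0\le a_i<l$ and $w\in S_n$.

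There is an $R$-linear map $\varepsilon_n:H_n\to H_{n-1}$ such that, for $h\in H_{n-1}$, $0\le r<l$ and $w\in S_n$,

$$\varepsilon_n(h\,x_n^r\,w)=\begin{cases}hw&\text{if } r=l-1\text{ and }w(n)=n,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$

Indeed, (1) defines $\varepsilon_n$ on the basis, and it then holds for all $h$ because $x_n$ commutes with $S_{n-1}$. It follows from (1) that $\tau=\varepsilon_1\circ\cdots\circ\varepsilon_d$ and that

$$\varepsilon_n(hgv)=h\,\varepsilon_n(g)\,v\qquad(h\in H_{n-1},\ g\in H_n,\ v\in S_{n-1}).\tag{2}$$

In a formula for $\varepsilon_n$, the symbol $O(m)$ stands for some *polynomial* in $x_1,\dots,x_{n-1}$ of total degree at most $m$. It is $0$ if $m<0$. A power with negative exponent is also read as $0$.

**Lemma 2.** *For all $k\ge0$,*

$$\varepsilon_n(x_n^k)=\delta_{k,l-1}+O(k-l)\qquad(1\le n\le d),\tag{3}$$

$$\varepsilon_n(x_n^ks_{n-1})=x_{n-1}^{\,k-l}+O(k-l-1)\qquad(2\le n\le d).\tag{4}$$

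*Proof.* For $n=1$, the value $\varepsilon_1(x_1^k)$ is a scalar, equal to $\delta_{k,l-1}$ when $k<l$. This gives (3).

Let $n\ge2$ and $s=s_{n-1}$. From $x_ns=sx_{n-1}+1$, induction on $k$ gives

$$x_n^k\,s=s\,x_{n-1}^k+\sum_{i+j=k-1}x_{n-1}^ix_n^j,\tag{5}$$

where $i,j\ge0$. We first check that

$$\varepsilon_n(sg)=0,\qquad\varepsilon_n(sgs)=\varepsilon_{n-1}(g)\qquad(g\in H_{n-1}).\tag{6}$$

Take a basis element $g=p\,x_{n-1}^rw$, with $p$ a monomial in $x_1,\dots,x_{n-2}$, $r<l$ and $w\in S_{n-1}$. By (5),

$$sg=p\,x_n^r\,sw-\sum_{i+j=r-1}p\,x_{n-1}^ix_n^j\,w.$$

Every $j$ in this sum is less than $l-1$, so by (1) the sum contributes to neither $\varepsilon_n(sg)$ nor $\varepsilon_n(sgs)$. The permutation $sw$ never fixes $n$. The permutation $sws$ fixes $n$ exactly when $w$ fixes $n-1$, and then $sws=w$. This proves (6).

Now apply $\varepsilon_n$ to (5), and also to (5) multiplied on the right by $s$. By (2) and (6),

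$$\begin{aligned}\varepsilon_n(x_n^ks)&=\sum_{i+j=k-1}x_{n-1}^i\,\varepsilon_n(x_n^j),\\ \varepsilon_n(x_n^k)&=\varepsilon_{n-1}(x_{n-1}^k)+\sum_{i+j=k-1}x_{n-1}^i\,\varepsilon_n(x_n^js).\end{aligned}\tag{7}$$

We use induction on $n$ and, for fixed $n$, on $k$. Substitute (3) into the first sum. The Kronecker deltas contribute $x_{n-1}^{k-l}$, and the other terms have degree at most $i+j-l=k-l-1$. This gives (4). In the second line, the first term is $\delta_{k,l-1}+O(k-l)$, and the sum is $O(k-l-1)$ by (4). This gives (3). ∎

## 4. Triangularity and the proof of the theorem

**Lemma 3.** *Let $\mu,\nu\in\mathcal P$. Suppose that $|\nu|<|\mu|$, or that $|\nu|=|\mu|$ and $\ell(\nu)\le\ell(\mu)$. Then $\tau(m_\nu b_\mu)=\delta_{\nu,\mu}$.*

*Proof.* Let $a$ be a rearrangement of $\nu$, and use the segments of $\mu$. For a polynomial $p$ in $x_1,\dots,x_{n-1}$, (2) gives

$$\varepsilon_n(p\,x_n^k\,\sigma_n\cdots\sigma_1)=p\;\varepsilon_n(x_n^k\sigma_n)\;\sigma_{n-1}\cdots\sigma_1.$$

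By Lemma 2, we can therefore compute $\tau(x^ab_\mu)$ inside the polynomial ring. Start from $x^a\prod_tx_{n_t}^{l-1-r_t}$ and eliminate $x_d,\dots,x_1$ in turn by the rules

$$\begin{aligned}x_n^k&\longmapsto x_{n-1}^{k-l}+O(k-l-1)&&\text{if $n$ is not first in its segment},\\ x_n^k&\longmapsto\delta_{k,l-1}+O(k-l)&&\text{if $n$ is first in its segment}.\end{aligned}$$

When nonzero, the main terms lower the degree by exactly $l$ and $l-1$ respectively. In each rule the $O$-term lowers it by more. So the final result has degree at most

$$|a|+\sum_t(l-1-r_t)-\sum_t(q_tl+l-1)=|\nu|-|\mu|.$$

If $|\nu|<|\mu|$, the result is therefore $0$.

Suppose that $|\nu|=|\mu|$. The same count shows that no $O$-term contributes. What remains is the following procedure in each segment. Working from the right, subtract $l$ from the current exponent and add the rest to its left neighbor; the result is $0$ if the rest is negative. At the first index of the segment, the exponent must then be exactly $l-1$.

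Thus $\tau(x^ab_\mu)=1$ if the following two conditions hold for every $t$, and $\tau(x^ab_\mu)=0$ otherwise:

- (i) the last $j$ entries of $a$ in segment $t$ sum to at least $jl$, for $1\le j\le q_t$;
- (ii) the entries of $a$ in segment $t$ sum to $q_tl+r_t=\mu_t$.

Assume these conditions hold. By (ii), each of the $\ell(\mu)$ segments with $\mu_t>0$ contains a nonzero entry of $a$. But $a$ has only $\ell(\nu)\le\ell(\mu)$ nonzero entries. So each such segment contains exactly one, equal to $\mu_t$, and there are no others. This entry is last in its segment: that is trivial if $q_t=0$, and follows from (i) with $j=1$ otherwise.

Hence $\nu=\mu$, and $a$ is uniquely determined. Conversely, this one rearrangement of $\mu$ does satisfy (i) and (ii). Summing over $a$ proves the lemma. ∎

**Proof of the theorem.** Define the $R$-linear map

$$\Phi:Z(H)\to R^{\mathcal P},\qquad z\mapsto\big(\tau(zb_\mu)\big)_{\mu\in\mathcal P}.$$

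By Lemma 1, $\Phi$ is injective. Order $\mathcal P$ by size and then by length, breaking ties arbitrarily. By Lemma 3, the vectors $\Phi(m_\nu)$ are the rows of a unitriangular matrix, so they form a basis of $R^{\mathcal P}$. Therefore $\Phi$ is an isomorphism, and the $m_\nu$ with $\nu\in\mathcal P$ form a basis of $Z(H)$. ∎

**Example.** Take $l=3$, $d=6$ and $\mu=(7,5)$. The segments are $\{1,2,3\}$, $\{4,5\}$ and $\{6\}$, and $b_\mu=x_1x_6^2\,s_4s_2s_1$. The only monomial of $m_\mu$ contributing to $\tau(m_\mu b_\mu)$ is $x_3^7x_5^5$. Its elimination runs through the exponent vectors

$$(1,0,7,0,5,2)\to(1,0,7,0,5)\to(1,0,7,2)\to(1,0,7)\to(1,4)\to(2),$$

and ends with the value $1$.

**Remark.** The equality $\operatorname{gr}Z(H)=Z(G)$, also recorded in [B, Theorem 3.2], follows as well. Let $0\ne c\in Z(G)$ be homogeneous of degree $k$. The proof of Lemma 1 shows that any such element pairs nontrivially with some $\bar b_\mu$ of degree $N-k$. Since $\Phi$ is onto, there is $z\in Z(H)$ with $\tau(zb_\mu)=\bar\tau(c\bar b_\mu)$ for all $\mu$. These scalars are not all zero, and they vanish unless $\bar b_\mu$ has degree $N-k$. By the proof of Lemma 1, $z$ has degree $k$. Then $\bar z-c$ pairs to zero with every $\bar b_\mu$ of degree $N-k$, so $\bar z=c$.

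## Appendix. The PBW theorem over an arbitrary ring

This result is not new. We include a proof, modeled on Buchberger's criterion, to make clear that it needs no hypothesis on $R$ or on the coefficients of $f$.

Let $A_k\subseteq A$ be the span of the $x^aw$ with $|a|\le k$. The defining relations give $\operatorname{gr}A=R[x_1,\dots,x_d]\rtimes S_d$, so $A_k$ is also spanned by the $wx^a$ with $|a|\le k$. Put $I=Af(x_1)A$. Since $\operatorname{gr}H=\operatorname{gr}A/\operatorname{gr}I$, we must show that $\operatorname{gr}I=\sum_ix_i^l\operatorname{gr}A$.

Put $f_i=wf(x_1)w^{-1}$ for any $w$ with $w(1)=i$. This is well defined because the stabilizer of $1$ commutes with $x_1$. We have $f_i\equiv x_i^l$ modulo $A_{l-1}$, which gives the inclusion $\supseteq$.

Let $I_k=\sum_if_iA_{k-l}$, which is stable under conjugation by $S_d$. The identity $wx^af_1=f_{w(1)}wx^a$ shows that $A_mf_1\subseteq I_{m+l}$. Hence $I=\bigcup_kI_k$, and for $j\ne1$,

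$$[f_1,f_j]=[f_1,\,f_j-x_j^l]\in I_{2l-1}.$$

By conjugation, $[f_i,f_j]\in I_{2l-1}$ for all $i,j$.

Suppose that $h=\sum_if_ih_i$, with $h_i\in A_{k-l}$, lies in $A_{k-1}$. Then $\sum_ix_i^l\bar h_i=0$ in $\operatorname{gr}A$, where $\bar h_i$ is the class of $h_i$ in degree $k-l$. Now $\operatorname{gr}A$ is free over $R[x_1,\dots,x_d]$, and the linear relations among the monomials $x_i^l$ are generated by the trivial ones, $x_i^lx_j^l=x_j^lx_i^l$. So there are $g_{ij}\in A_{k-2l}$, with $g_{ii}=0$ and $g_{ji}=-g_{ij}$, such that $h_i\equiv\sum_jf_jg_{ij}$ modulo $A_{k-l-1}$. It follows that

$$h\equiv\sum_{i<j}[f_i,f_j]\,g_{ij}\equiv0\pmod{I_{k-1}}.$$

Thus $I_k\cap A_{k-1}=I_{k-1}$. Given $0\ne h\in I$, choose $k$ minimal with $h\in I_k$. Then $h\notin A_{k-1}$, so its leading term lies in $\sum_ix_i^l\operatorname{gr}A$. ∎
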